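\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tS}{\widetilde{\Sigma}_A}

\begin{document}

\title{Global models for complete Ricci-type connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cahen, Gutt and Schwachh\"ofer showed that a symplectic connection of
Ricci-type in dimension $2n\geq 4$ is locally the reduction of a quadric
$\Omega(x,Ax)=1$ in $\R^{2n+2}$, where $A$ belongs to the symplectic Lie
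algebra. We prove the global form of this theorem: a geodesically complete,
simply connected manifold of Ricci-type is the reduction of the whole
universal cover of a component of the quadric.

We determine all the elements $A$ which occur, with no assumption on their
Jordan form. They fall into three explicit families, and their conjugacy
classes classify the complete simply connected manifolds of Ricci-type.

The underlying manifolds are exactly $\R^{2n}$, the products
$TS^k\times\R^{2n-2k}$ with $k\geq 2$, and the sums of complex line bundles
over complex projective spaces. We also obtain restrictions on the
fundamental group of a complete manifold of Ricci-type.
\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n\geq4$,
and let $\nabla$ be a symplectic connection on it, so that $\nabla$ has no
torsion and $\nabla\omega=0$. Write $R$ for the curvature. The Ricci tensor
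$r$ and the Ricci endomorphism $\rho$ are defined by
$$
r(X,Y)=\operatorname{tr}\,[Z\mapsto R(X,Z)Y]=\omega(X,\rho Y).
$$
The curvature has two irreducible components under the symplectic group
\cite{Vaisman}, one of which is built from $r$. The connection is
\textbf{of Ricci-type} when the other component vanishes, that is, when
\begin{align*}
2(n+1)R(X,Y)Z={}&2\omega(X,Y)\rho Z+\omega(X,Z)\rho Y-\omega(Y,Z)\rho X\\
&+r(X,Z)Y-r(Y,Z)X.
\end{align*}
We then call $(M,\omega,\nabla)$ a \textbf{Ricci-type manifold}. All
manifolds are Hausdorff, an isomorphism is an affine symplectic
diffeomorphism, and complete means geodesically complete.

Let us recall what is known about these manifolds.

\noindent -- Baguis and Cahen \cite{BC} obtained examples by reducing a
quadric $\Sigma_A=\{\Omega(x,Ax)=1\}\subset\R^{2n+2}$ along the flow
$e^{tA}$. Cahen, Gutt and Schwachh\"ofer \cite{CGS} proved that every
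Ricci-type manifold is locally of this form. They also showed that a simply
connected one is the reduction of a hypersurface in some flat symplectic
manifold. The relation between that hypersurface and the quadric is only
local, because the orbit space of $e^{tA}$ in $\Sigma_A$ need not be a
manifold.

\noindent -- The orbit space is a manifold when $A^2$ is scalar, and this
gives the symmetric spaces of Ricci-type \cite{CGR,BC,CGS}. An example in
\cite{BC} shows that this condition on $A$ is not necessary.

\noindent -- Cahen and Schwachh\"ofer \cite{CS} extended the local theorem
to all special symplectic connections. They constructed an equivariant local
diffeomorphism from a bundle over $M$ to the model, and proved that
$P_n(\C)$ is the only compact simply connected Ricci-type manifold.

In this paper we classify the complete simply connected Ricci-type manifolds
(Theorem \ref{main}). Each is the reduction of the universal cover of a
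component of $\Sigma_A$, for an element $A$ which is unique up to conjugacy.
Put $q(x)=\Omega(x,Ax)$. An element $A$ with $\Sigma_A\neq\emptyset$ occurs
if and only if one of the following holds.

\noindent -- Every Jordan block of odd size belonging to a nonzero imaginary
eigenvalue has negative sign. This is automatic if there is no such
eigenvalue.

\noindent -- The form $q$ is positive definite on an $A$-invariant plane and
nonpositive on the orthogonal of this plane.

\noindent -- The flow $e^{tA}$ is periodic and defines a free circle action
on $\Sigma_A$.

\noindent Since $A$ is computed from $R$, $\nabla R$ and $\nabla^2R$ at one
point, this decides which germs of Ricci-type connections extend to complete
manifolds.

We then list the underlying manifolds up to diffeomorphism (Theorem
\ref{topology}), and show that their symplectic forms need not be the
standard ones. We end with the quotients of the models. We do not sort the
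models by symplectomorphism type, nor do we list all their quotients; the
latter problem includes that of complete flat symplectic manifolds.

The corresponding classification for positive definite Bochner--K\"ahler
metrics is due to Bryant \cite{Bryant}, and preferred connections on
surfaces were studied by Bourgeois and Cahen \cite{BoC}. A general framework
for complete solutions of such problems is given in \cite{FS}. In our
situation there is no Riemannian metric and $A$ may have any Jordan form.
The two new steps are a covering property (Proposition \ref{covering}) and
the construction of a quadric which cuts every orbit once (Proposition
\ref{slice}).

\section{Reduction of a quadric and the class of a Ricci-type connection}
\label{sect:local}

The results of this section are known, and we put them in the form used
below. Let $(V,\Omega)$ be a symplectic vector space of dimension $2n+2$ and
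let $A\in sp(V,\Omega)$. The bilinear form $q(x,y)=\Omega(x,Ay)$ is
symmetric and invariant under $e^{tA}$; we write $q(x)=q(x,x)$. By the
\textbf{index} of a quadratic form we mean the largest dimension of a
subspace on which it is \emph{positive} definite. We denote the index of $q$
by $p$, and always assume $p\geq1$. Then
$$
\Sigma_A=\{x\in V\mid q(x)=1\}\cong S^{p-1}\times\R^{2n+2-p}.
$$
This quadric is connected if $p\geq2$, and simply connected if $p\geq3$. If
$p=1$ it has two components, exchanged by $x\mapsto-x$. We fix a component
$\Sigma_A^0$ and denote its universal cover by $\tS$.

For $x\in\Sigma_A$, let $\HH_x$ be the $\Omega$-orthogonal of $x$ and $Ax$.
Its elements are called horizontal. We have
$$
V=\R x\oplus\R Ax\oplus\HH_x,\qquad T_x\Sigma_A=\R Ax\oplus\HH_x .
$$
Let $x:U\to\Sigma_A$ be a local diffeomorphism, through which we regard
vector fields on $U$ as $V$-valued functions. Suppose that $\pi:U\to M$ is a
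surjective submersion whose fibres are the maximal integral curves of $Ax$.
A vector field $X$ on $M$ has a horizontal lift $\bar X$, which is invariant
under the flow. Set $\omega(X,Y)=\Omega(\bar X,\bar Y)$, and let
$\overline{\nabla_XY}$ be the horizontal component of the derivative
$\bar X\bar Y$. Differentiating $\Omega(x,\bar Y)=\Omega(Ax,\bar Y)=0$ gives
the other components:
\begin{equation}\label{gauss}
\bar X\bar Y=\overline{\nabla_XY}-q(\bar X,\bar Y)\,x-\omega(X,Y)\,Ax .
\end{equation}
We call $(M,\omega,\nabla)$ the \textbf{reduction} of $U$. Note that
$\pi^*\omega=x^*\Omega$.

\begin{prop}[\cite{BC,CGHR,CGS}]\label{known}
\begin{itemize}
\item[(i)] On a Ricci-type manifold put $a=-\rho/(2n+2)$. There are a unique
vector field $b$ and a unique function $c$ such that
$$
(\nabla_Xa)Y=-\omega(b,Y)X-\omega(X,Y)b,\qquad \nabla_Xb=a^2X-cX .
$$
\item[(ii)] Every reduction is of Ricci-type, and on it
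\begin{equation}\label{abc}
A\bar Y=\omega(b,Y)\,x+\overline{aY},\qquad A^2x=c\,x+\bar b .
\end{equation}
\item[(iii)] Every point of a Ricci-type manifold has a neighbourhood
isomorphic to the reduction of an open subset of some $\Sigma_A$.
\end{itemize}
\end{prop}

These are Lemma 2.1, Proposition 3.1 and Theorem 4.3 of \cite{CGS}, where
$u=-2(n+1)(2n+1)b$ and $f=2(n+1)(2n+1)c$. No analyticity assumption is
needed in (iii); see \cite[Corollary 6.4]{CGS} or
\cite[Theorem 4.6]{survey}.

On a Ricci-type manifold $M$, consider the vector bundle
$E=\R e_0\oplus\R e_1\oplus TM$. Give it the symplectic form $\Omega_E$
which extends $\omega$ and for which $e_0,e_1$ are orthogonal to $TM$, with
$\Omega_E(e_0,e_1)=1$. Define an endomorphism $\bA$ and a connection $\DD$
by
\begin{gather*}
\bA e_0=e_1,\qquad \bA e_1=ce_0+b,\qquad \bA Y=\omega(b,Y)e_0+aY,\\
\DD_Xe_0=X,\quad \DD_Xe_1=\bA X,\quad
\DD_XY=\nabla_XY-\omega(X,aY)e_0-\omega(X,Y)e_1 .
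\end{gather*}
This is the connection of \cite[Section 5]{CGS}, written on a vector bundle.

\begin{lemma}[\cite{CGS}]\label{parallel}
The form $\Omega_E$ and the endomorphism $\bA\in sp(E,\Omega_E)$ are
parallel for $\DD$, and the curvature of $\DD$ is $-2\,\omega\otimes\bA$.
\end{lemma}

\begin{proof}
The statement is local, so we may assume that $M$ is a reduction. To a
section $\sigma=\sigma_0e_0+\sigma_1e_1+Y$ associate the $V$-valued function
$\bar\sigma=\sigma_0x+\sigma_1Ax+\bar Y$. By (\ref{gauss}) and (\ref{abc}),
this turns $\Omega_E$, $\bA$ and $\DD_X$ into $\Omega$, $A$ and the
derivative along $\bar X$. Hence $\Omega_E$ and $\bA$ are parallel. The
derivative of $\bar\sigma$ along $Ax$ is $A\bar\sigma$, and (\ref{gauss})
gives $[\bar X,\bar Y]-\overline{[X,Y]}=-2\omega(X,Y)Ax$. The formula for
the curvature follows.
\end{proof}

The triples $(E_m,\Omega_E,\bA_m)$, for $m\in M$, are therefore all
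isomorphic to one triple $(V,\Omega,A)$. We say that $M$ is \textbf{of class
$A$}. The conjugacy class of $A$ under $Sp(V,\Omega)$ is an invariant of
$M$, determined by $a,b,c$ at any one point. One has $p\geq1$, because
$\Omega_E(e_0,\bA e_0)=1$. The proof above shows that a reduction of
$U\to\Sigma_A$ is of class $A$.

\section{The contact manifold of a complete connection as a covering of the
quadric}\label{sect:covering}

Let $x(t)$ be a horizontal curve, and let $\gamma$ be its projection to a
reduction. By (\ref{gauss}), $\gamma$ is a geodesic if and only if
\begin{equation}\label{ode}
\ddot x=-q(\dot x)\,x .
\end{equation}
Given $x_0\in\Sigma_A$ and $v\in\HH_{x_0}$, put $\kappa=q(v)$ and
$$
x(t)=\dot f(t)\,x_0+f(t)\,v,\qquad
\ddot f=-\kappa f,\quad f(0)=0,\quad\dot f(0)=1 .
$$
Since $q(x_0,v)=0$ and $\dot f^2+\kappa f^2=1$, we have $q(x)=1$ and
$q(\dot x)=\kappa$. Since $\Omega(x_0,v)=0$, the curve is horizontal. It is
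thus the solution of (\ref{ode}) with initial data $(x_0,v)$, and it is
defined for all $t$. We call it a \textbf{horizontal conic}. Curves lift to
coverings, hence we have

\begin{lemma}\label{complete}
If the reduction of $\tS$ exists, it is complete.
\end{lemma}

Now let $M$ be a simply connected Ricci-type manifold of class $A$. Choose
$m_0\in M$ and a symplectic isomorphism $\phi_0:E_{m_0}\to V$ taking $\bA$
to $A$. Changing its sign if necessary, we have $\phi_0(e_0)\in\Sigma^0_A$.
Let $N$ be the set of all maps $\phi=\phi_0\circ\tau^{-1}:E_m\to V$, where
$m\in M$ and $\tau$ is the parallel transport for $\DD$ along a path from
$m_0$ to $m$.

By Lemma \ref{parallel}, the Ambrose--Singer theorem and the holonomy
reduction theorem \cite[Chapter II]{KN}, $N$ is a connected principal bundle
over $M$ with group
$$
T=\R/\{t\mid e^{tA}=I\},
$$
acting by $\phi\mapsto e^{tA}\phi$. This is the contact manifold of
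\cite[Section 5]{CGS}. As there and in \cite[Theorem B]{CS}, it maps to the
quadric by
$$
\delta:N\to\Sigma^0_A,\qquad\delta(\phi)=\phi(e_0).
$$

\begin{lemma}\label{delta}
The map $\delta$ is a $T$-equivariant local diffeomorphism. It takes the
horizontal spaces of the principal bundle $N$ to the spaces $\HH_x$, and $M$
is the reduction of $N$.
\end{lemma}

\begin{proof}
Equivariance is clear, so the generator of $T$ is sent to $Ax$. If
$x=\delta(\phi)$, then $\phi(e_1)=Ax$ and $\phi(T_mM)=\HH_x$. For a section
$\sigma$ of $E$, the derivative of the function $\phi\mapsto\phi(\sigma)$
along the horizontal lift of $X$ is $\phi(\DD_X\sigma)$. Taking
$\sigma=e_0$, we see that $\delta$ sends this lift to $\phi(X)$. So $\delta$
is a local diffeomorphism, $\bar X=\phi(X)$, and
$\Omega(\bar X,\bar Y)=\omega(X,Y)$. Taking $\sigma=Y$, we see that the
horizontal component of $\bar X\bar Y$ is $\phi(\nabla_XY)$.
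\end{proof}

Completeness of $M$ gives information on $\delta$ in the horizontal
directions only. To reach a full neighbourhood of a point we use paths made
of three horizontal arcs.

\begin{prop}\label{covering}
If $M$ is complete and simply connected, then $\delta:N\to\Sigma_A^0$ is a
covering map.
\end{prop}

\begin{proof}
Let $\phi\in N$ and $v\in\HH_{\delta(\phi)}$. The geodesic with initial
vector $\phi^{-1}v$ is defined on $\R$, and so is its horizontal lift
through $\phi$. The image of this lift under $\delta$ solves (\ref{ode}).
Hence a horizontal conic lifts to $N$ from any point above its origin.

Let $[y,y']$ be a segment in the cone $\{q>0\}$ with $\Omega(y,y')=0$. Its
radial projection to $\Sigma_A$ is constant if $y$ and $y'$ are
proportional. Otherwise they span an $\Omega$-isotropic plane $\Pi$. This
plane has a basis $x_0=y/\sqrt{q(y)}$, $v$ with $q(x_0,v)=0$, and then
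$v\in\HH_{x_0}$. The corresponding conic is a covering map from $\R$ onto
the component of $x_0$ in $\Pi\cap\Sigma_A$, which is an ellipse, a line or
a branch of a hyperbola. The projected segment therefore factors
continuously through a horizontal conic, and it too lifts from any point
above its origin.

Fix $x\in\Sigma^0_A$, a Euclidean structure on $V$, and an open ball
$O\subset\{q>0\}$ centred at $x$. Choose $y\in O$, not proportional to $x$,
with $\Omega(x,y)=0$. For $z$ near $x$ the vectors $y,z$ are independent, so
the subspace
$$
\{w\in V\mid\Omega(y,w)=\Omega(w,z)=0\}
$$
depends continuously on $z$. Let $w(z)$ be the Euclidean projection of $x$
on it. As $w(x)=x$, there is an open neighbourhood $W$ of $x$ in
$\Sigma_A^0\cap O$ with $w(W)\subset O$. For $z\in W$, let $\gamma_z$ be the
radial projection of the polygonal path with successive vertices
$$
x,\quad y,\quad w(z),\quad z .
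$$
It joins $x$ to $z$ and depends continuously on $z$. By the preceding
paragraph, $\gamma_z$ and its reverse lift from any point above their
origins. The lifts are unique, because $\delta$ is a local diffeomorphism
and $N$ is Hausdorff.

For $\phi\in\delta^{-1}(x)$, let $\psi_\phi(z)$ be the endpoint of the lift
of $\gamma_z$ starting at $\phi$. Covering one such lift by finitely many
open sets on which $\delta$ is injective shows that $\psi_\phi$ is
continuous. It is thus a section of $\delta$ over $W$, with open image.
Lifting the reversed paths shows that each point of $\delta^{-1}(W)$ lies in
exactly one of the sets $\psi_\phi(W)$. So $W$ is either evenly covered or
disjoint from $\delta(N)$. Since $\Sigma^0_A$ is connected, $\delta$ is onto
and is a covering.
\end{proof}

\section{Construction of a global section of the flow}\label{sect:slice}

We use the normal form of elements of $sp(V,\Omega)$
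\cite{Williamson,BuC}. The space $V$ is an $\Omega$-orthogonal sum of
$A$-invariant symplectic subspaces, which are then also $q$-orthogonal. One
of them, possibly zero, is the \textbf{hyperbolic part} $V^+\oplus V^-$.
Here $V^+$ and $V^-$ are invariant and isotropic, and correspond to the
eigenvalues with positive and negative real part.

The other summands are \textbf{blocks} $\F^{d+1}$, where $\F=\R$ or $\C$. In
coordinates $z_0,\dots,z_d$, with the convention $z_{d+1}=0$, a block is
given by
\begin{equation}\label{block}
(Az)_j=i\lambda z_j+z_{j+1},\qquad
\Omega(z,z')=\epsilon\,\re\Big(\eta\sum_{j=0}^d(-1)^{j-h}z_j\,
\overline{z'_{d-j}}\Big).
\end{equation}
Here $\epsilon=\pm1$ is the sign of the block, $h=\lceil d/2\rceil$, and
$\eta$ equals $1$ for $d$ odd and $i$ for $d$ even. There are four kinds of
blocks:
$$
\begin{array}{llll}
\text{(a)}&\F=\C,\ \lambda>0,\ d=2h;\qquad&
\text{(b)}&\F=\C,\ \lambda>0,\ d=2h-1;\\[1mm]
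\text{(c)}&\F=\C,\ \lambda=0,\ d=2h;&
\text{(d)}&\F=\R,\ \lambda=0,\ d=2h-1.
\end{array}
$$
A block of kind (a) with $\epsilon=1$ will be called \textbf{positive
elliptic}. In any block put $F_l=\{z\mid z_j=0\text{ for }j\geq l\}$.
Dimensions and codimensions are always real.

\begin{lemma}\label{index}
A positive elliptic block has dimension $4h+2$, and $q$ has index $2h+2$ on
it. In any other block there is an integer $l\leq d+1$, with $2l\geq d+1$,
such that $q\leq0$ on $F_l$ and the codimension of $F_l$ is the index of $q$
on the block.
\end{lemma}

\begin{proof}
The $\Omega$-orthogonal of $F_l$ is $F_{d+1-l}$. If $\lambda>0$, then $q$ is
nondegenerate and $AF_l=F_l$, so the $q$-orthogonal of $F_l$ is $F_{d+1-l}$.
If $\lambda=0$, the radical of $q$ is $\Ker A=F_1$, and for $l\geq1$ the
$q$-orthogonal of $F_l$ is $F_{d+2-l}$.

Let $F$ be a subspace containing $\Ker A$ on which $q$ vanishes, and let
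$F'$ be its $q$-orthogonal. The index of $q$ is $\dim(F/\Ker A)$ plus the
index of $q$ on $F'/F$. From (\ref{block}) we obtain the following table,
whose last column gives $l$.
$$
\begin{array}{l|c|c|c|c|c}
\text{block}&F&F'&q\text{ on }F'&\text{index}&l\\ \hline
\text{(a)},\ \epsilon=1&F_h&F_{h+1}&\lambda|z_h|^2&2h+2&\\
\text{(a)},\ \epsilon=-1&F_h&F_{h+1}&-\lambda|z_h|^2&2h&h+1\\
\text{(b)}&F_h&F_h&0&2h&h\\
\text{(c)}&F_{h+1}&F_{h+1}&0&2h&h+1\\
\text{(d)},\ \epsilon=1&F_h&F_{h+1}&z_h^2&h&h\\
\text{(d)},\ \epsilon=-1&F_h&F_{h+1}&-z_h^2&h-1&h+1
\end{array}
$$
\end{proof}

We now look for a quadratic form which increases along the flow. Such forms
are classical in the study of the Lyapunov equation with semidefinite
right-hand side \cite{CaS}. What we need is one adapted to $q$. For a
quadratic form $g$ we write $g(x,y)$ for its polarisation and
$\dot g(x)=2g(x,Ax)$ for its derivative along the flow.

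\begin{lemma}\label{lyapunov}
Assume that $A$ has no positive elliptic block. Then there exist a subspace
$D\subset V$ of codimension $p$ and a quadratic form $g$ on $V$ such that:
\begin{itemize}
\item[(i)] $q\leq0$ and $g=0$ on $D$;
\item[(ii)] if $x\notin D$, the linear form $g(x,\cdot)$ is not zero on $D$;
\item[(iii)] $\dot g\geq0$ on $V$, and $\inf_{t\in\R}\dot g(e^{tA}x)>0$
whenever $q(x)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
These properties pass to orthogonal sums; for (iii), note that if $q(x)>0$
then $q$ is positive on some component of $x$. So we may treat each summand
separately.

\emph{The hyperbolic part.} The eigenvalues on $V^+$ have positive real
part, so there is a scalar product on $V^+$ with
$\langle y,Ay\rangle\geq\beta|y|^2$ for some $\beta>0$. The form $q$
vanishes on $V^+$ and on $V^-$, and puts them in duality. Identify $V^-$
with $V^+$ so that $q(x)=2\langle x_+,x_-\rangle$ for $x=(x_+,x_-)$. Then
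$A|_{V^-}$ is minus the transpose of $A|_{V^+}$. Put
$$
g(x)=|x_+|^2-|x_-|^2,\qquad D=\{(y,-y)\mid y\in V^+\}.
$$
The codimension of $D$ is the index $\dim V^+$, and (i) is clear. Property
(ii) follows from $g(x,(y,-y))=\langle x_++x_-,y\rangle$. Finally
$$
\dot g(x)\geq2\beta\,(|x_+|^2+|x_-|^2)\geq2\beta\,|q(x)|,
$$
and $q$ is constant on orbits, which gives (iii).

\emph{A block.} Take $D=F_l$ as in Lemma \ref{index}, and put
$$
g=\sum_{j=l}^dg_j,\qquad
g_j(z)=\re\sum_{k=0}^{d-j}(-1)^k\,z_{j-1-k}\,\overline{z_{j+k}} .
$$
This makes sense because $j-1-k\geq2l-1-d\geq0$. Every term contains a
coordinate with subscript at least $l$, so (i) holds. The part $i\lambda$ of
$A$ does not contribute to $\dot g_j$, and the remaining sum telescopes:
$$
\dot g_j(z)=\re\sum_{k=0}^{d-j}(-1)^k\big(z_{j-k}\,\overline{z_{j+k}}
+z_{j-1-k}\,\overline{z_{j+1+k}}\big)=|z_j|^2 .
$$
Thus $\dot g(z)=\sum_{j\geq l}|z_j|^2$.

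Let $z\notin D$, which is the case if $q(z)>0$. Let $z_\nu$ be its last
nonzero coordinate, so that $l\leq\nu\leq d$. The modulus of $z_\nu$ is
constant along the orbit of $z$, and this gives (iii). Next, we have
$0\leq2l-1-\nu\leq l-1$. Let $v\in D$ be the vector whose only nonzero
coordinate is $v_{2l-1-\nu}=z_\nu$. In $g_j$ this coordinate can only be
paired with the one of subscript $\nu+2(j-l)$. So only $g_l$ contributes to
$g(z,v)$, and $2g(z,v)=(-1)^{\nu-l}|z_\nu|^2\neq0$. This gives (ii).
\end{proof}

The next result was obtained in \cite{BC} for $A^2=0$, and the orbit space
was identified there for $A^2=I$.

\begin{prop}\label{slice}
Assume that $A$ has no positive elliptic block, and put
$$
L=\{x\in V\mid q(x)=1,\ g(x)=0\}.
$$
Then $(t,x)\mapsto e^{tA}x$ is a diffeomorphism from $\R\times L$ onto
$\Sigma_A$. Moreover $p\leq n+1$, and $L$ is diffeomorphic to
$TS^{p-1}\times\R^{2n+2-2p}$.
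\end{prop}

\begin{proof}
By (iii), along each orbit in $\Sigma_A$ the function $g$ has positive
derivative and goes from $-\infty$ to $+\infty$. So $L$ is a hypersurface of
$\Sigma_A$ which meets each orbit exactly once, transversally. This proves
the first assertion.

Let $P$ be a subspace of dimension $p$ on which $q$ is positive definite,
and let $S=P\cap\Sigma_A$ be its unit sphere. By (i), $V=P\oplus D$, and the
$P$-component of a point of $\Sigma_A$ is not zero. Dividing by the norm of
this component identifies $\Sigma_A$ with
$$
\Sigma'=\{(y,v)\in S\times D\mid q(y+v)>0\},
$$
and $L$ with $L'=\Sigma'\cap H$, where
$$
H=\{(y,v)\in S\times D\mid g(y)+2g(y,v)=0\}.
$$
By (ii), $H$ is a bundle of affine hyperplanes of $D$ over $S$, and the map
$D\to P^*$, $v\mapsto g(\cdot,v)$, is onto. Its kernel has dimension
$2n+2-2p$, so $p\leq n+1$. It also follows that the vector bundle
$\{(y,v)\mid g(y,v)=0\}$ underlying $H$ is $TS\times\R^{2n+2-2p}$.

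The function $v\mapsto q(y+v)$ is concave on $D$. The fibres of
$\Sigma'\to S$ are therefore convex, and they contain $0$, so this
projection is a homotopy equivalence. The inclusion $L'\subset\Sigma'$ is a
homotopy equivalence by the first assertion. Hence $L'\to S$ is a homotopy
equivalence, and since $S$ is a sphere it is onto. Thus $L'$ is an open
subset of $H$ with nonempty convex fibres.

It remains to stretch these fibres, as one does for a star-shaped open set.
A partition of unity gives a smooth section of $L'\to S$. Taking it as zero
section makes $H$ a vector bundle. Choose a smooth proper function
$\chi:L'\to[0,\infty)$ which vanishes near this compact section, and define
$\Psi:L'\to H$ by
$$
\Psi(\xi)=\Big(1+\int_0^1\Big(\frac{d}{ds}\chi(s\xi)\Big)^2ds\Big)\,\xi .
$$
On a ray $\xi=te$, $t\geq0$, put $\chi_e(t)=\chi(te)$. The integral equals
$t\int_0^t\chi_e'(s)^2\,ds$. It is nondecreasing in $t$, and is at least
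$\chi_e(t)^2$ by the Cauchy--Schwarz inequality. So $\Psi$ maps the part of
the ray lying in $L'$ onto the whole ray, with positive derivative. As
$\Psi$ is smooth and is the identity near the zero section, it is a
diffeomorphism.
\end{proof}

\section{Global models for complete connections of Ricci-type}
\label{sect:global}

We say that $A$, with $p\geq1$, is \textbf{admissible} if it belongs to one
of the following three cases. In each of them the orbits of the flow on
$\tS$ are the fibres of a principal line or circle bundle. The reduction of
$\tS$ thus exists, and we denote it by $M_A$.

\medskip
\noindent\textbf{Case 1:} \emph{$A$ has no positive elliptic block.}

By Proposition \ref{slice}, $M_A$ is the universal cover of a component of
the symplectic submanifold $L$ of $V$. It is diffeomorphic to $\R^{2n}$ if
$p\leq2$, and to $TS^{p-1}\times\R^{2n+2-2p}$ if $3\leq p\leq n+1$.

\medskip
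\noindent\textbf{Case 2:} \emph{$V=\C\oplus V'$, where $\C$ is a positive
elliptic block with $d=0$, and $q\leq0$ on its orthogonal $V'$.}

Here $q=\lambda|z|^2$ on $\C$, and $p=2$. The universal covering of the
quadric is
$$
\R\times V'\to\Sigma_A,\qquad
(\theta,v)\mapsto\Big(\sqrt{(1-q(v))/\lambda}\;e^{i\theta},\,v\Big),
$$
and the flow lifts to $(\theta,v)\mapsto(\theta+\lambda t,e^{tA}v)$. So
$\theta=0$ is a global section, and $M_A$ is the symplectic vector space
$V'$. No arithmetic condition on the eigenvalues is needed, although the
orbit space of $\Sigma_A$ itself is in general not Hausdorff.

\medskip
\noindent\textbf{Case 3:} \emph{$V=\C^{k+1}\oplus\C^{n-k}$, with
$1\leq k\leq n$, is a sum of blocks with $d=0$, and}
$$
A=i\lambda\operatorname{diag}(1,\dots,1,\mu_1,\dots,\mu_{n-k}),\qquad
q=\lambda\Big(|z|^2-\sum_j\mu_j|\zeta_j|^2\Big)
$$
\emph{in coordinates $(z,\zeta)$, where $\lambda>0$ and the $\mu_j\geq0$ are
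integers.}

Here $p=2k+2$. Since $z\neq0$ on $\Sigma_A=\tS$, the circle $T$ acts freely,
and $(z,\zeta)\mapsto(z/|z|,\zeta)$ is an equivariant diffeomorphism onto
$S^{2k+1}\times\C^{n-k}$. So $M_A$ is diffeomorphic to the total space of
the bundle $\mathcal O(\mu_1)\oplus\dots\oplus\mathcal O(\mu_{n-k})$ over
$P_k(\C)$. For $k=n$ it is $P_n(\C)$, with the connection of the
Fubini--Study metric and a multiple of its K\"ahler form.

\begin{theorem}\label{main}
Let $n\geq2$.
\begin{itemize}
\item[(i)] The map $A\mapsto M_A$ induces a bijection from the conjugacy
classes of admissible elements of $sp(\R^{2n+2},\Omega)$ onto the
isomorphism classes of complete simply connected Ricci-type manifolds of
dimension $2n$.
\item[(ii)] Let $M$ be any simply connected Ricci-type manifold of class
$A$. If $A$ is admissible, there is a local isomorphism $M\to M_A$ defined
on all of $M$. If $A$ is not admissible, no nonempty open subset of $M$ is
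isomorphic to an open subset of a complete Ricci-type manifold.
\end{itemize}
\end{theorem}

\begin{proof}
If $A$ is admissible, $M_A$ is simply connected and of class $A$, and it is
complete by Lemma \ref{complete}. As the class is an invariant, elements
which are not conjugate give manifolds which are not isomorphic.

\emph{The class of a complete manifold is admissible.} Let $M$ be complete
and of class $A$. Passing to the universal cover, we may take $M$ simply
connected. Suppose that we are not in Case 1, and let $U\subset V$ be a
positive elliptic block. By Lemma \ref{index}, $\dim U=4h+2$, and $U$
contains a subspace $P$ of dimension $2h+2$ on which $q$ is positive
definite. In particular $p\geq2$.

If $p=2$, then $h=0$ and $q\leq0$ on the orthogonal of $U$. This is Case 2.

If $p\geq3$, then $\Sigma_A$ is simply connected, and
$\delta:N\to\Sigma_A$ is a diffeomorphism by Proposition \ref{covering}.
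Since $N$ is a principal bundle, $T$ acts freely and properly on $\Sigma_A$.
We now use the intersection argument of Calabi and Markus \cite{CM}. As
$2\dim P>\dim U$, we have $e^{tA}P\cap P\neq0$ for every $t$. The compact
sphere $P\cap\Sigma_A$ thus meets all its translates, and properness forces
$T$ to be compact.

The flow is therefore periodic; let $2\pi/\lambda$ be its least period. Then
there is no hyperbolic part, and every block has $d=0$. On each block
$A=i\lambda\mu$ and $q=\epsilon\lambda\mu|z_0|^2$ for some integer
$\mu\geq0$. If $\epsilon\mu>0$, the block contains points of $\Sigma_A$, and
their stabiliser in $T$ has order $\mu$. Since the action is free, $\mu=1$.
There are $p/2\geq2$ such blocks, so this is Case 3.

\emph{Comparison with the model.} Let $M$ be simply connected and of
admissible class $A$. The map $\delta$ lifts to a local diffeomorphism
$\tilde\delta:\widetilde N\to\tS$ between the universal covers, which
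commutes with the flows. The fibres of the bundle $\widetilde N\to M$ are
connected, because $M$ is simply connected, so they are the orbits of the
flow. By Lemma \ref{delta}, $M$ is the reduction of $\widetilde N$. Hence
$\tilde\delta$ induces a local isomorphism $M\to M_A$. If $M$ is complete,
$\tilde\delta$ is a diffeomorphism by Proposition \ref{covering}, and the
induced map of orbit spaces is an isomorphism.

This proves (i) and the first part of (ii). The last assertion follows,
since two Ricci-type manifolds with isomorphic nonempty open subsets have
the same class.
\end{proof}

Case 1 can be recognised without the normal form. It holds if and only if,
on every $A$-invariant subspace $U$, the index of $q$ is at most
$\frac12\dim U$. Indeed, a positive elliptic block violates this inequality.
Conversely, if some $U$ violates it, the intersection argument shows that
$\R$ does not act properly on $\Sigma_A$, and Proposition \ref{slice}
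excludes Case 1.

Every $A$ with $p\geq1$ and without nonzero imaginary eigenvalue is
admissible, and so is every $A$ with $p=1$ or $2$. On the other hand, an
element with simple eigenvalues, a positive elliptic block and $p\geq3$ is
not admissible. So the admissible elements and the other ones both contain
open sets. By \cite[Lemma 7.1]{CGS}, $M_A$ is locally symmetric only when
$A^2$ is scalar.

\section{The underlying manifolds}

In Case 1 every value $1\leq p\leq n+1$ occurs: take a hyperbolic part of
dimension $2p$, and $A=0$ on its orthogonal. From Theorem \ref{main} and the
description of the three cases we thus obtain

\begin{theorem}\label{topology}
A simply connected manifold of dimension $2n\geq4$ carries a symplectic form
with a complete connection of Ricci-type if and only if it is diffeomorphic
to one of the following:
\begin{itemize}
\item[(i)] $\R^{2n}$;
\item[(ii)] $TS^k\times\R^{2n-2k}$, with $2\leq k\leq n$;
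\item[(iii)] the total space of
$\mathcal O(\mu_1)\oplus\dots\oplus\mathcal O(\mu_{n-k})$ over $P_k(\C)$,
with $1\leq k\leq n$ and integers $\mu_j\geq0$.
\end{itemize}
\end{theorem}

In dimension four these are $\R^4$, $P_2(\C)$ and the oriented plane bundles
over $S^2$.

One might expect the manifolds in (ii) always to carry the symplectic form
of the cotangent bundle of $S^k\times\R^{n-k}$. This is not so.

\begin{prop}
For every odd $n\geq3$ there is a complete Ricci-type manifold which is
diffeomorphic to $T^*S^n$ and contains no Lagrangian sphere. In particular
it is not symplectomorphic to $T^*S^n$.
\end{prop}

\begin{proof}
Take the sum of $(n+1)/2$ blocks of kind (b) with $d=1$, $\lambda=\frac12$
and $\epsilon=-1$. We are in Case 1, with $p=n+1\geq4$, so $M_A=L$ is
diffeomorphic to $T^*S^n$. Collect the coordinates into
$z_0,z_1\in\C^{(n+1)/2}$, and let $\langle\,,\rangle$ be the real scalar
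product. Then
$$
\Omega=d\langle z_0,dz_1\rangle,\qquad
q=\langle z_0,iz_1\rangle-|z_1|^2,\qquad g=\langle z_0,z_1\rangle .
$$
Write $T^*S^n=\{(y,\xi)\mid|y|=1,\ \langle\xi,y\rangle=0\}$, and map $L$ to
it by $y=z_1/|z_1|$, $\xi=|z_1|z_0$. On $L$ we have
$\langle\xi,dy\rangle=\langle z_0,dz_1\rangle$ and
$\langle\xi,iy\rangle=1+|z_1|^2$. So this map is a symplectomorphism onto
the open set $\{\langle\xi,iy\rangle>1\}$, which is disjoint from the zero
section. A Lagrangian sphere is exact, being simply connected. By a theorem
of Gromov \cite{Gromov}, every closed exact Lagrangian submanifold of
$T^*S^n$ meets the zero section. Hence $L$ contains no Lagrangian sphere.
\end{proof}

\section{Complete Ricci-type manifolds which are not simply connected}

By Theorem \ref{main}, the complete Ricci-type manifolds are the quotients
$\Gamma\backslash M_A$, where $A$ is admissible and $\Gamma$ is a group of
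automorphisms acting freely and properly discontinuously. Let $G$ be the
group of elements of $Sp(V,\Omega)$ which commute with $A$ and preserve
$\Sigma^0_A$. Let $\widetilde G$ be the group of all their lifts to $\tS$.
It acts on $M_A$ by automorphisms.

\begin{lemma}\label{aut}
The automorphism group of $M_A$ is the quotient of $\widetilde G$ by the
lifted flow.
\end{lemma}

\begin{proof}
As in the proof of Lemma \ref{parallel}, a point $\tilde x\in\tS$ lying
above $m\in M_A$ and above $x\in\Sigma^0_A$ defines a symplectic isomorphism
$E_m\to V$, which takes $\bA$ to $A$ and $e_0$ to $x$. Let $\varphi$ be an
automorphism, and choose $\tilde y$ above $\varphi(m)$. Through the
isomorphisms given by $\tilde x$ and $\tilde y$, the map
$E_m\to E_{\varphi(m)}$ induced by $\varphi$ becomes an element $C\in G$.
The lift of $C$ taking $\tilde x$ to $\tilde y$ induces an automorphism with
the same value and the same differential at $m$ as $\varphi$. Both maps are
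affine, so they coincide.

Suppose that an element of $\widetilde G$ acts trivially on $M_A$. After
composing with the flow, we may assume that it fixes $\tilde x$. The
underlying element of $G$ then fixes $x$, $Ax$ and every vector of $\HH_x$.
So it is the identity, and so is its lift.
\end{proof}

In Cases 2 and 3 put $V_1=\Ker(A^2+\lambda^2)$, with the complex structure
$A/\lambda$. The form $q$ on $V_1$ is Hermitian, of some signature
$(k+1,s)$, where $k=0$ in Case 2. In Case 3, $s$ is the number of $\mu_j$
equal to $1$.

\begin{theorem}\label{quotients}
Let $A$ be admissible.
\begin{itemize}
\item[(i)] If $A$ has an eigenvalue with nonzero real part and $p\neq2$,
every complete manifold of class $A$ has finite fundamental group.
\item[(ii)] In Cases 2 and 3, $M_A$ is the only complete manifold of class
$A$ if and only if $s\leq k$.
\end{itemize}
\end{theorem}

\begin{proof}
As in \cite{CM}, we use the fact that $\Gamma$ is finite as soon as some
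compact subset of $M_A$ meets all its images under automorphisms.

(i) Here $\tS=\Sigma_A^0$. With the notation of the proof of Lemma
\ref{lyapunov}, consider the compact set
$$
K=\{(y,y)\in V^+\oplus V^-\mid 2|y|^2=1\}\cap\Sigma^0_A .
$$
Let $C\in G$. It preserves $V^+$ and $V^-$. The operator norm of $e^{tA}C$
on $V^+$ tends to $0$ as $t\to-\infty$ and to $\infty$ as $t\to+\infty$.
Choose $t$ so that $B=e^{tA}C|_{V^+}$ has norm $1$. There is then a point
$(y,y)\in K$ with $B^*By=y$. Since $e^{tA}C$ acts on $V^-$ by $(B^*)^{-1}$,
it sends $(y,y)$ to $(By,By)\in K$. By Lemma \ref{aut}, the projection of
$K$ to $M_A$ meets all its images under automorphisms.

(ii) In both cases $V_1$ is a sum of blocks with $d=0$; in Case 2 this
follows from the table in Lemma \ref{index}. Also $q\leq0$ on the orthogonal
of $V_1$, and $G$ acts on $V_1$ through $U(k+1,s)$. A positive complex line
of $V_1$ meets $\Sigma_A$ in a closed orbit. The preimage of this orbit in
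$\tS$ is a single orbit, because in Case 2 the closed orbit generates
$\pi_1(\Sigma_A)$. The positive lines of $V_1$ thus form an invariant subset
of $M_A$.

Suppose $s\leq k$. Any two maximal positive complex subspaces of $V_1$ have
a line in common. The compact set of lines in one of them therefore meets all
its images, and $\Gamma$ is finite. An element of $\Gamma$ then comes from
some $C\in G$, a power of which is a scalar of modulus $1$ on $V_1$. So
$C|_{V_1}$ is diagonalisable, with eigenvalues of modulus $1$ and mutually
orthogonal eigenspaces. One of these eigenspaces contains a positive line,
which is a fixed point in $M_A$. Since $\Gamma$ acts freely, it is trivial.

Suppose $s>k$. Choose complex null subspaces $W_+,W_-\subset V_1$, both
isomorphic to $\C^{k+1}$, which are in duality. Let $W_0$ be the orthogonal
of their sum in $V$; then $q\leq0$ on $W_-\oplus W_0$. Let $C\in G$ act on
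$W_+,W_-,W_0$ by the scalars $2,\frac12,1$. A Hermitian norm of the
$W_+$-component is invariant under the flow and does not vanish on
$\Sigma_A$. It defines a positive function on $M_A$, which a lift of $C$
multiplies by $2$. This lift therefore generates a free and properly
discontinuous action of $\Z$ on $M_A$.
\end{proof}

The condition $p\neq2$ in (i) is needed: for $p=2$, the manifold $L$ of
Proposition \ref{slice} is complete and has fundamental group $\Z$.

We end with a characterisation of $P_n(\C)$ which assumes neither
compactness nor simple connectedness. Our convention for $r$ is opposite to
the usual Riemannian one, so that $r$ is negative definite on $P_n(\C)$.

\begin{corollary}
A complete Ricci-type manifold whose Ricci tensor $r$ is negative definite
at one point is isomorphic to $P_n(\C)$, with the Fubini--Study connection
and a multiple of the K\"ahler form.
\end{corollary}

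\begin{proof}
On $\R e_0\oplus T_mM$ the form $\Omega_E(\cdot,\bA\,\cdot)$ is
$te_0+Y\mapsto t^2-r(Y,Y)/(2n+2)$. Hence $p\geq2n+1$. This excludes Case 1,
where $p\leq n+1$, and Case 2, where $p=2$. So we are in Case 3 with $k=n$
and $s=0$, and Theorem \ref{quotients} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} P. Baguis and M. Cahen, A construction of symplectic
connections through reduction, \emph{Lett. Math. Phys.} 57 (2001), 149--160.

\bibitem{survey} P. Bieliavsky, M. Cahen, S. Gutt, J. Rawnsley and
L. Schwachh\"ofer, Symplectic connections, \emph{Int. J. Geom. Methods Mod.
Phys.} 3 (2006), 375--420; arXiv:math/0511194.

\bibitem{BoC} F. Bourgeois and M. Cahen, A variational principle for
symplectic connections, \emph{J. Geom. Phys.} 30 (1999), 233--265.

\bibitem{Bryant} R. L. Bryant, Bochner--K\"ahler metrics, \emph{J. Amer.
Math. Soc.} 14 (2001), 623--715.

\bibitem{BuC} N. Burgoyne and R. Cushman, Conjugacy classes in linear
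groups, \emph{J. Algebra} 44 (1977), 339--362.

\bibitem{CGHR} M. Cahen, S. Gutt, J. Horowitz and J. Rawnsley, Homogeneous
symplectic manifolds with Ricci-type curvature, \emph{J. Geom. Phys.} 38
(2001), 140--151.

\bibitem{CGR} M. Cahen, S. Gutt and J. Rawnsley, Symmetric symplectic spaces
with Ricci-type curvature, in \emph{Conf\'erence Mosh\'e Flato 1999},
Vol.~II, Math. Phys. Stud. 22, Kluwer, 2000; arXiv:math/9912181.

\bibitem{CGS} M. Cahen, S. Gutt and L. Schwachh\"ofer, Construction of
Ricci-type connections by reduction and induction, in \emph{The Breadth of
Symplectic and Poisson Geometry}, Progr. Math. 232, Birkh\"auser, 2005;
arXiv:math/0310375.

\bibitem{CS} M. Cahen and L. Schwachh\"ofer, Special symplectic connections,
\emph{J. Differential Geom.} 83 (2009), 229--271.

\bibitem{CM} E. Calabi and L. Markus, Relativistic space forms, \emph{Ann.
of Math.} 75 (1962), 63--76.

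\bibitem{CaS} D. Carlson and H. Schneider, Inertia theorems for matrices:
the semidefinite case, \emph{J. Math. Anal. Appl.} 6 (1963), 430--446.

\bibitem{FS} R. L. Fernandes and I. Struchiner, The global solutions to
Cartan's realization problem, arXiv:1907.13614.

\bibitem{Gromov} M. Gromov, Pseudo holomorphic curves in symplectic
manifolds, \emph{Invent. Math.} 82 (1985), 307--347.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential
Geometry}, Vol.~I, Interscience, 1963.

\bibitem{Vaisman} I. Vaisman, Symplectic curvature tensors, \emph{Monatsh.
Math.} 100 (1985), 299--327.

\bibitem{Williamson} J. Williamson, On the algebraic problem concerning the
normal forms of linear dynamical systems, \emph{Amer. J. Math.} 58 (1936),
141--163.

\end{thebibliography}

\end{document}
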